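\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tf}{T^{\mathrm{fluc}}}
\newcommand{\DT}{\Delta T^{\max}}
\newcommand{\eq}{\mathrm{eq}}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\title{Predicting nonequilibrium thermal noise from dissipation without a model of the losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thermal noise of a resonator crossed by a heat flux depends on where its mechanical energy is dissipated. Fontana and Bellon predicted this noise from the measured damping of a cantilever, assuming a uniform material, a loss quadratic in temperature and a linear temperature profile. We remove all three assumptions. For a uniform material, the same data give the noise exactly, for any smooth loss law and thermal conductivity. For arbitrary losses, we obtain the noise in closed form from the damping measured while the heater is moved. At constant conductivity, two dissipation curves and one number are enough. We determine exactly what these data leave unknown, and the optimal convergence rate in the number of heater positions. For resonators of any shape, we derive a Maxwell-type relation between noise and damping that contains only measured quantities.
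\end{abstract}

\maketitle

\section{Introduction}

A mechanical resonator that is damped by its surroundings is also shaken by them. At equilibrium, the fluctuation-dissipation theorem (FDT) makes this statement quantitative~\cite{Callen,Saulson,Levin}. Much of its practical value comes from how little it asks for. Once the damping has been measured the noise follows, and nobody needs to know where or how the energy is lost.

This convenience disappears under a steady heat flux, as in a cantilever that absorbs laser light or in the suspension of a gravitational-wave detector. Each mode then fluctuates at the average of the temperature field weighted by the local dissipation~\cite{Falasco,Geitner,Komori,Fontana2020}. This extended FDT requires a map of the dissipation, which is usually supplied by a model. Shaniv \emph{et al.}\ compute the map by finite elements and use the noise as a local thermometer~\cite{Shaniv}. Bellon and Verlot compute the noise against the heater position, for uniform or point-like losses that do not depend on temperature~\cite{BellonVerlot}; see Ref.~\cite{Chardin} for a related experiment. Bonhomme and Evans add the contributions of lumped elements of known loss and temperature~\cite{Bonhomme}.

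The closest work to ours is that of Fontana and Bellon~\cite{FB}, who predict the noise from the damping measured against the heating. They assume that the material is uniform, that its loss is quadratic in temperature, and that the temperature profile is linear. Their prediction describes most of the modes they measure and fails for two. They leave open the case of several competing loss mechanisms, and suggest moving the heater to learn more, as had been done to measure temperature fields~\cite{Pottier}.

In this article, we show how the noise follows from the damping when nothing is known about the losses. For a cantilever of constant conductivity, clamped at temperature $T_0$ and heated by $\DT$ at its tip, the fluctuation temperature of any mode obeys
\begin{equation}
\frac{\Tf-T_0}{\DT}=\frac{1}{\varphi(P)}\left[\varphi_0\,\bar x+D(P)+\int_0^P D(p)\,\frac{\d p}{p}\right].
\label{eq.main}
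\end{equation}
Here $\varphi(P)$ is the loss angle at absorbed power $P$, and $\varphi_0=\varphi(0)$. The function $D(P)$ is $\varphi(P)$ minus the loss angle averaged over all heater positions at the same power. The number $\bar x\in[0,1]$ is the centroid of the dissipation in the unheated sample. Neither the mode shape nor the loss law is needed. We extend Eq.~\eqref{eq.main} to a temperature-dependent conductivity, prove that one dissipation curve cannot replace the two, and show how further damping measurements fix or bound $\bar x$.

Section~\ref{sec.methods} states the model and recalls the prediction of Ref.~\cite{FB}. Section~\ref{sec.results} treats a fixed heater, a moving heater, the limits of the method, and other geometries. Section~\ref{sec.ccl} discusses the consequences for experiments.

\section{Methods}\label{sec.methods}

\subsection{Thermal noise and dissipation}

We consider one well-separated, weakly damped mode. Its fluctuation temperature $\Tf$ is its stiffness times its mean square amplitude, divided by $k_{\mathrm B}$. Let $\mu(\d x)$ be the distribution of its strain energy, and $\ell(x,T)\ge0$ the local loss angle at its frequency. The global loss angle $\varphi=1/Q>0$ and the extended FDT are~\cite{Geitner,Komori,FB}
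\begin{equation}
\varphi=\int \ell(x,T(x))\,\mu(\d x),\qquad
\Tf=\frac1\varphi\int T(x)\,\ell(x,T(x))\,\mu(\d x).
\label{eq.fdt}
\end{equation}
We take Eq.~\eqref{eq.fdt} as our starting point. As in Ref.~\cite{FB}, the loss at a point depends only on the temperature at that point, and the change of $\mu$ with heating is neglected. The loss $\varphi$ is the intrinsic one, so any photothermal back-action~\cite{BellonVerlot} must be negligible or subtracted.

By a \emph{sample} we mean a pair $(\mu,\ell)$. The measure $\mu$ is finite and positive. It may contain point masses, which describe a clamp or isolated defects. The function $\ell$ is continuously differentiable in temperature, and both $\ell$ and this derivative are bounded. It need only be defined at the temperatures that each point reaches. Only the product $\ell\mu$ matters.

\subsection{Temperature}

Until Sec.~\ref{sec.geom}, heat flows by conduction to a thermostat at $T_0$. The conductivity is $\kappa_0(x)\sigma(T)$, with $\sigma$ smooth and positive and $\sigma(T_0)=1$. The steady heat equation is linear in the Kirchhoff variable~\cite{Carslaw}
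\begin{equation}
\theta=\int_{T_0}^T\sigma(T')\,\d T',\qquad T=T_0+g(\theta).
\end{equation}
The function $g$ is known, smooth and increasing, with $g(0)=0$. At constant conductivity $g(\theta)=\theta$. From now on we write the local loss as $\ell(x,\theta)$.

On a cantilever, we label each cross section by the fraction $x\in[0,1]$ of the total thermal resistance $R$ (at $T_0$) that separates it from the clamp. For a uniform beam, $x$ is the distance to the clamp divided by the length. A power $P$ absorbed at position $z$ gives
\begin{equation}
\theta(x)=u\,(x\wedge z),\qquad u=RP\in[0,U],
\end{equation}
where $x\wedge z=\min(x,z)$ and $U$ corresponds to the largest power used. The measured quantity is
\begin{equation}
\varphi(u,z)=\int\ell\big(x,u(x\wedge z)\big)\,\mu(\d x).
\label{eq.phi}
\end{equation}
The quantity to be predicted is the excess noise
\begin{equation}
E(u,z)\equiv\varphi\,(\Tf-T_0)=\int g\big(u(x\wedge z)\big)\,\ell\big(x,u(x\wedge z)\big)\,\mu(\d x).
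\label{eq.E}
\end{equation}
We drop the argument $z$ when the heater is at the tip, $z=1$.

\subsection{The quadratic prediction}

For a uniform material, $\ell(x,\theta)=\lambda(\theta)$ and $\mu(\d x)=w(x)\,\d x$. Here $w=\psi^2$ is the squared curvature or twist rate of the mode, normalized to unit integral. Let $M_j=\int_0^1x^jw\,\d x$. If moreover $\lambda$ is quadratic and $g(\theta)=\theta$, Eqs.~\eqref{eq.phi} and \eqref{eq.E} give
\begin{equation}
\varphi(u)=\sum_{j=0}^2a_ju^j\quad\Longrightarrow\quad E(u)=\sum_{j=0}^2a_j\frac{M_{j+1}}{M_j}\,u^{j+1}.
\label{eq.FB}
\end{equation}
This is the prediction of Ref.~\cite{FB} in our notation.

\section{Results}\label{sec.results}

\subsection{One dissipation curve}\label{sec.one}

We first keep the uniform material and the data of Ref.~\cite{FB}, and let $\lambda$ and $g$ be arbitrary smooth functions. The relation $\varphi(u)=\int_0^1\lambda(ux)w(x)\,\d x$ is a first-kind Volterra equation of the type that Vainikko calls cordial~\cite{Vainikko}. We use the classical reduction to the second kind, but we aim directly at $E$ and never solve for $\lambda$.

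For functions on $(0,1]$, define
\begin{equation}
(f_1*f_2)(x)=\int_x^1f_1(y)f_2(x/y)\frac{\d y}{y},\qquad
\hat f(s)=\int_0^1x^sf\,\d x,\qquad
\|f\|_N=\int_0^1x^N|f|\,\d x .
\end{equation}
Fubini's theorem gives $\widehat{f_1*f_2}=\hat f_1\hat f_2$ and $\|f_1*f_2\|_N\le\|f_1\|_N\|f_2\|_N$.

The weight $w$ is smooth and has a zero of exact order $q$ at the free end, with $q=2$ in torsion and $q=4$ in flexure. The function $r_u(x)=[g(ux)-g(u)]\,w(x)$ vanishes there to order $q+1$. Set
\begin{equation}
k(x)=\frac{x^{q+1}w^{(q+1)}(x)}{w^{(q)}(1)},\qquad
f_u(x)=-\frac{x^{q+1}r_u^{(q+1)}(x)}{w^{(q)}(1)}.
\end{equation}
Integrating by parts $q+1$ times, we find for $s\ge0$
\begin{equation}
\hat w(s)=\frac{(-1)^qw^{(q)}(1)\,[1-\hat k(s)]}{(s+1)\cdots(s+q+1)},\qquad
\hat r_u(s)=\frac{(-1)^qw^{(q)}(1)\,\hat f_u(s)}{(s+1)\cdots(s+q+1)}.
\label{eq.mellin}
\end{equation}
Since $k$ is bounded, there is an integer $N\ge0$ such that $\eta=\|k\|_N<1$. The series
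\begin{equation}
\rho_u=f_u+k*f_u+k*k*f_u+\cdots
\end{equation}
then converges in the norm $\|\cdot\|_N$. By Eq.~\eqref{eq.mellin}, $\hat\rho_u\hat w=\hat r_u$ for all $s\ge N$. An integrable function on $[0,1]$ is determined by its moments, so $\rho_u*w=r_u$.

Now write the Taylor expansion of the measured curve as $\varphi(u)=\sum_{j<N}a_ju^j+\tilde\varphi(u)$. That of the loss law is $\lambda(\theta)=\sum_{j<N}(a_j/M_j)\theta^j+\tilde\lambda(\theta)$, where $\tilde\lambda=O(\theta^N)$ and $\tilde\varphi(u)=\int_0^1\tilde\lambda(ux)w\,\d x$. The bound on $\tilde\lambda$ allows us to exchange the integrals in
\begin{equation}
\int_0^1\rho_u(y)\,\tilde\varphi(uy)\,\d y=\int_0^1(\rho_u*w)(x)\,\tilde\lambda(ux)\,\d x
=\int_0^1g(ux)\,\tilde\lambda(ux)\,w\,\d x-g(u)\,\tilde\varphi(u).
\end{equation}
Adding the polynomial part, we obtain
\begin{equation}
E(u)=\sum_{j<N}\frac{a_ju^j}{M_j}\int_0^1g(ux)\,x^jw\,\d x+g(u)\,\tilde\varphi(u)+\int_0^1\rho_u(y)\,\tilde\varphi(uy)\,\d y.
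\label{eq.one}
\end{equation}
This formula is exact for every mode of a uniform cantilever, and Eq.~\eqref{eq.FB} is a special case of it.

For the fundamental torsional and flexural modes, Appendix~\ref{app} shows that one can take $N=0$. No fit or derivative of the data is then needed. It also shows that at constant conductivity, an error of at most $\epsilon$ on the curve $\varphi$ changes $E/u$ by at most
\begin{equation}
2.9\,\epsilon\quad\text{(torsion)},\qquad 5.3\,\epsilon\quad\text{(flexure)}.
\label{eq.stab}
\end{equation}
The same bounds therefore apply to the error of Eq.~\eqref{eq.FB}, with $\epsilon$ the largest distance between the true curve and the fitted parabola.

Uniformity, on the other hand, cannot be dropped with these data. Take any dissipation curve $\varphi(u)$ and any $x_0\in(0,1]$. A single defect at $x_0$ with loss $\ell(\theta)=\varphi(\theta/x_0)$ reproduces the curve exactly, and has $\Tf=T_0+g(ux_0)$. \emph{Without a model of the losses, one curve is thus compatible with every fluctuation temperature between those of the clamp and the tip.}

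\subsection{Moving the heater}\label{sec.scan}

We now consider an arbitrary sample, and suppose that $\varphi(u,z)$ is measured for all heater positions. From these data we form
\begin{equation}
\Delta\varphi(u,z)=\varphi(u,z)-\varphi_0,\qquad \Lambda(u,z)=\int_0^u\Delta\varphi(v,z)\,\frac{\d v}{v}.
\end{equation}
The integral converges because $\Delta\varphi(v,z)=O(v)$.

Fix a point $x$. Let $\alpha(\theta)=\ell(x,\theta)-\ell(x,0)$ and $A(\theta)=\int_0^\theta\alpha(t)\,\d t/t$, and put $\tau=ux$. For $0\le Y\le u$ we have the identity
\begin{equation}
g(Y\wedge\tau)\,\alpha(Y\wedge\tau)=g(Y)\,\alpha(Y\wedge\tau)+Yg'(Y)\,A(Y\wedge\tau)
-\int_0^Y\Big\{g'(t)\,\alpha(t\wedge\tau)+[tg'(t)]'A(t\wedge\tau)\Big\}\d t .
\label{eq.point}
\end{equation}
Indeed, both sides are continuous in $Y$ and vanish at $Y=0$. For $Y<\tau$, the derivative of the right side is $g\alpha'+Yg'A'=(g\alpha)'$, which is that of the left side. For $Y>\tau$, both derivatives vanish.

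On the right side of Eq.~\eqref{eq.point}, the coefficients of $\alpha$ and $A$ do not depend on $x$. We can therefore sum over the sample without knowing where the losses are. With $t=uz$, the integrals of $\alpha(t\wedge\tau)$ and $A(t\wedge\tau)$ against $\mu$ are $\Delta\varphi(u,z)$ and $\Lambda(u,z)$. Taking $Y=uy$, we obtain the noise for a heater at any position $y$:
\begin{align}
E(u,y)={}&E_0(u,y)+g(uy)\,\Delta\varphi(u,y)+uy\,g'(uy)\,\Lambda(u,y)\nonumber\\
&-u\int_0^y\Big\{g'(uz)\,\Delta\varphi(u,z)+\big[g'(uz)+uz\,g''(uz)\big]\Lambda(u,z)\Big\}\d z.
\label{eq.scan}
\end{align}
All terms are measured except the first, which concerns only the losses of the unheated sample:
\begin{equation}
E_0(u,y)=\int g\big(u(x\wedge y)\big)\,\ell(x,0)\,\mu(\d x)=u\int_0^yg'(uz)\,\Phi(z)\,\d z,
\qquad \Phi(z)=\int_{x>z}\ell(x,0)\,\mu(\d x).
\label{eq.E0}
\end{equation}
Equation~\eqref{eq.scan} is our main result. It holds for every mode, every conductivity law, and every mixture of clamp, point-like and distributed losses, each with its own dependence on temperature.

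For $g(\theta)=\theta$ and $y=1$, it becomes
\begin{equation}
\frac{E(u)}{u}=\varphi_0\bar x+D(u)+\int_0^uD(v)\frac{\d v}{v},\qquad D(u)=\varphi(u,1)-\int_0^1\varphi(u,z)\,\d z,
\label{eq.two}
\end{equation}
with $\varphi_0\bar x=\int x\,\ell(x,0)\,\mu(\d x)$. This is Eq.~\eqref{eq.main}. As a check, a uniform loss $\theta^j$ with $j\ge1$ gives $D=jM_{j+1}u^j/(j+1)$. Hence $E=M_{j+1}u^{j+1}$, in agreement with Eq.~\eqref{eq.FB} for $j=1,2$.

\subsection{What dissipation leaves undetermined}\label{sec.floor}

Since $0\le E_0\le\varphi_0\,g(uy)$, Eq.~\eqref{eq.scan} already brackets the noise. For example, if heating has multiplied the loss by ten, $\Tf$ is known to $\pm5\%$ of the temperature rise at the heater. We now find the best possible bracket. Define the floor of the loss by
\begin{equation}
m(x)=\min_{0\le\theta\le Ux}\ell(x,\theta),\qquad F=\int m\,\d\mu .
\end{equation}
The number $F$ is at most the smallest loss angle met during the experiment.

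By dominated convergence, the right derivative of Eq.~\eqref{eq.phi} with respect to $z$ is
\begin{equation}
\partial_z\varphi(u,z)=u\int_{x>z}\partial_\theta\ell(x,uz)\,\mu(\d x).
\end{equation}
Fix $\theta\in(0,U)$, and let $z$ run over $[\theta/U,1)$ with $u=\theta/z$. We see that the data determine the signed measure $\partial_\theta\ell(x,\theta)\,\mu(\d x)$ on $x>\theta/U$.

Consider two samples with the same data, and write both losses as densities $\ell_1,\ell_2$ with respect to the sum of their measures. For almost every $x$, we have $\partial_\theta\ell_1=\partial_\theta\ell_2$ at all rational $\theta\in(0,Ux)$. By continuity, $\ell_1-\ell_2$ does not depend on $\theta$ in $[0,Ux]$. The two samples thus have the same $(\ell-m)\mu$, and the same $F=\varphi_0-\int[\ell(x,0)-m]\,\d\mu$. It follows that
\begin{equation}
E(u,y)=E_{\min}(u,y)+\int g\big(u(x\wedge y)\big)\,m(x)\,\mu(\d x),
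\end{equation}
where $E_{\min}$, the contribution of $\ell-m$ to Eq.~\eqref{eq.E}, is fixed by the data. The last term lies between $0$ and $Fg(uy)$.

Conversely, replace $m\mu$ by a point loss $F$ at $x_0$ that does not depend on temperature. The result is a valid sample with the same data, and the last term becomes $Fg(u(x_0\wedge y))$. It takes every value in that range as $x_0$ varies. Therefore \emph{the values of $\Tf$ compatible with all the dissipation data are exactly those with}
\begin{equation}
\frac{E_{\min}}{\varphi}\le\Tf-T_0\le\frac{E_{\min}+F\,g(uy)}{\varphi}.
\label{eq.interval}
\end{equation}
The only information missing is the location of the floor. If no local loss decreases with temperature, then $F=\varphi_0$ and $E_{\min}$ is the measured part of Eq.~\eqref{eq.scan}.

There are three ways to supply this information.

\emph{(i) One noise measurement.} At constant conductivity, a single value of $\Tf$ at nonzero power fixes $\bar x$. Equation~\eqref{eq.two} then predicts the noise at every other power.

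\emph{(ii) A single loss mechanism.} Suppose that $\ell(x,\theta)=n(x)\lambda(\theta)$, with both factors unknown and $\lambda'(0)\ne0$. Let $\varphi_\eq(T)$ be the loss angle at uniform temperature $T$. Then $\varphi_\eq'(T_0)=\lambda'(0)\int n\,\d\mu$ and $\partial_z\partial_u\varphi(0,z)=\lambda'(0)\int_{x>z}n\,\d\mu$, so that
\begin{equation}
\Phi(z)=\varphi_0\,\frac{\partial_z\partial_u\varphi(0,z)}{\varphi'_\eq(T_0)},\qquad
\bar x=\frac{\partial_u\varphi(0,1)}{\varphi'_\eq(T_0)}.
\end{equation}
The prediction then uses damping alone and has no free parameter.

\emph{(iii) A change of the thermostat temperature.} If the thermostat is set to $\theta=b$, the profile is $b+u(x\wedge z)$. At $u=0$ we then have $\partial_z\partial_u\varphi=\int_{x>z}\partial_\theta\ell(x,b)\,\d\mu$. Integrating from a value $b_*$, which corresponds to a temperature $T_*$, gives
\begin{equation}
\Phi(z)=\int_{b_*}^0\partial_z\partial_u\varphi\big|_{u=0}\,\d b+\Phi_*(z),\qquad 0\le\Phi_*(z)\le\varphi_\eq(T_*).
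\end{equation}
For any sample, damping alone thus confines $\Tf$ to an interval of width $g(uy)\,\varphi_\eq(T_*)/\varphi$. This interval is narrow whenever the quality factor is much higher at some accessible $T_*$.

\subsection{Finite and imperfect data}\label{sec.finite}

We now bound the error on $E/u$ in Eq.~\eqref{eq.two}, for a given $\bar x$. Let $S_i=\int\sup_\theta|\partial_\theta^i\ell|\,\d\mu$.

Suppose first that $D$ is known to within $\epsilon\le uS_1/2$ at each power. From Eq.~\eqref{eq.phi}, $|D(v)|\le vS_1/2$, because $\int_0^x(x-z)\,\d z\le1/2$. We cut the integral in Eq.~\eqref{eq.two} below $v=2\epsilon/S_1$, which discards at most $\epsilon$. The total error is at most
\begin{equation}
\epsilon\left[2+\ln\frac{uS_1}{2\epsilon}\right].
\end{equation}
Measurement errors are thus amplified only by a logarithm.

Suppose next that the heater is placed only at $z=j/J$ for $j=1,\dots,J$, and that $\ell$ is twice continuously differentiable in $\theta$. We compute the average in $D$ by the trapezoidal rule, using $\varphi(u,0)=\varphi_0$. The error of this rule is at most $1/(8J^2)$ times the total variation of the derivative of the integrand. The derivative of $z\mapsto\ell(x,v(x\wedge z))$ is $v\,\partial_\theta\ell(x,vz)$ for $z<x$ and zero beyond. Its total variation is at most $v\sup|\partial_\theta\ell|+v^2\sup|\partial^2_\theta\ell|$. The error on $D(v)$ is therefore at most $(vS_1+v^2S_2)/(8J^2)$, and the error on $E/u$ is at most
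\begin{equation}
\frac{4uS_1+3u^2S_2}{16\,J^2}.
\label{eq.upper}
\end{equation}

No method improves on this rate. Any $J$ positions that include the tip leave, together with $z=0$, a gap of length $d\ge1/J$. Take two samples with the same temperature-independent losses. Add to the first a point loss $S_1\theta$ in the middle of the gap, and to the second a point loss $S_1\theta/2$ at each end of it. For every heater position used, $x\wedge z$ is affine in $x$ across the gap, so the two samples give the same data at all powers. Their values of $E/u$ differ by $uS_1d^2/4$. Any prediction is thus wrong by at least $uS_1/(8J^2)$ on one of them. For linear loss laws, Eq.~\eqref{eq.upper} is within a factor of two of this limit.

Even two positions give a useful inequality. Moving the heater from the tip to $z$ at fixed absorbed power changes the temperature only at $x>z$. Since $\ell\ge0$ and $g$ is increasing,
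\[
\varphi(u,1)-\varphi(u,z)\le\int_{x>z}\ell(x,ux)\,\mu(\d x)\le\frac{E(u)}{g(uz)}.
\]
For any sample and any conductivity law, the noise under tip heating therefore satisfies
\begin{equation}
\Tf-T_0\ \ge\ g(uz)\left[1-\frac{\varphi(u,z)}{\varphi(u,1)}\right].
\label{eq.test}
\end{equation}

\subsection{Other geometries}\label{sec.geom}

Consider a body of any shape, heated with a fixed spatial pattern and cooled by conduction. The second control parameter is now the thermostat temperature $T_b=T_0+g(b)$. By linearity, $\theta(x)=b+u\,h(x)$, where $u\propto P$ and $h$ depends on neither $b$ nor $u$. The maximum principle gives $h\ge0$, and we normalize $\max h=1$.

Let $\bar\theta$ be the mean of $\theta$ weighted by the dissipation. Then
\begin{equation}
\varphi=\int\ell(x,b+uh)\,\d\mu,\qquad \varphi\,(\bar\theta-b)=u\int h\,\ell(x,b+uh)\,\d\mu .
\end{equation}
Both $u\,\partial_u\varphi$ and $\partial_b[\varphi(\bar\theta-b)]$ equal $u\int h\,\partial_\theta\ell\,\d\mu$. At constant conductivity, their equality reads
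\begin{equation}
\left(\frac{\partial\,[\varphi\,(\Tf-T_b)]}{\partial T_b}\right)_{P}=P\left(\frac{\partial\varphi}{\partial P}\right)_{T_b}.
\label{eq.maxwell}
\end{equation}
This Maxwell-type relation holds to all orders in $P$. It contains no mode shape, temperature profile or loss law, and $P$ need only be known up to a constant factor. Mathematically it is the familiar continuity equation of free streaming. Heating transports the curve $\varphi(T_b)$ toward lower thermostat temperatures, at the local rate $(\Tf-T_b)/P$.

Integrating from a reference temperature $T_*$ gives a prediction from damping alone:
\begin{equation}
\varphi\,(\Tf-T_b)=P\int_{T_*}^{T_b}\partial_P\varphi(T',P)\,\d T'+E_*,\qquad 0\le E_*\le\varphi(T_*,P)\,\DT .
\end{equation}
If the conductivity varies, the same relations hold for $\bar\theta$ in the variables $(b,u)$. If it decreases with temperature, as in silicon above room temperature, $g$ is convex. At $b=0$, Jensen's inequality and the chord bound then give $g(\bar\theta)\le\Tf-T_0\le\bar\theta\,g(u)/u$.

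Finally, thin membranes also lose heat by radiation~\cite{Shaniv}. This case can be treated with a weak second beam. Let the temperature $T_p(x)$ of a thin structure at pump power $p$ solve
\[
-\nabla\cdot[\kappa(x,T)\nabla T]+\mathcal R(x,T)=p\,s(x),
\]
where $s$ is the heating pattern and the radiative term $\mathcal R$ vanishes at $T_0$. We impose $T=T_0$ on the thermostat and zero normal derivative on the free edges. We assume that $T_p(x)$ is smooth, and that the linearized operator $\mathcal L_p$ is invertible with these boundary conditions.

Let $\chi_p(x)$ be the measured change of $\varphi$ per unit of extra power absorbed at $x$. A small temperature change $\zeta$ is produced by the source $\mathcal L_p\zeta$. Writing the loss as a function of $T$ again, we thus have $\int\zeta\,\partial_T\ell(x,T_p)\,\d\mu=\int\chi_p\,\mathcal L_p\zeta\,\d x$. The function $\zeta=(T_P-T_0)\,\partial_pT_p$ satisfies the linearized boundary conditions. Inserting it and integrating over $p$ gives
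\begin{equation}
E(P)=\int(T_P-T_0)\,\ell(x,T_0)\,\d\mu+\int_0^P\d p\int\chi_p\,\mathcal L_p\big[(T_P-T_0)\,\partial_pT_p\big]\,\d x .
\end{equation}
This formula needs a thermal model. As in Eq.~\eqref{eq.scan}, the only term that the damping does not supply concerns the losses of the unheated sample.

\section{Discussion and conclusion}\label{sec.ccl}

The prediction of nonequilibrium noise from damping needs none of the three assumptions of Ref.~\cite{FB}. The quadratic loss law and the linear profile are removed by Eq.~\eqref{eq.one}, with no new data. Uniformity cannot be removed with one curve, but it can with a moving heater, by Eq.~\eqref{eq.scan}. What then remains unknown is exactly the interval of Eq.~\eqref{eq.interval}.

These results bear on the two modes that Ref.~\cite{FB} could not describe. For the torsional mode of the coated cantilever, the authors proposed an excess of loss near the tip. Equation~\eqref{eq.stab} bounds the part of the discrepancy that the quadratic fit can explain, and Eq.~\eqref{eq.two} would account for such an excess without locating it. For the third flexural mode of the narrow bare cantilever, the loss rises strongly while the noise stays flat. By Sec.~\ref{sec.one}, this alone does not contradict the extended FDT. However, if the noise is flat, Eq.~\eqref{eq.test} requires the loss to stay almost as high when the same power is absorbed at mid-length. A clear drop would show that Eq.~\eqref{eq.fdt} does not describe this mode, whatever the distribution of its losses.

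Our work is theoretical, and we have not tested these relations on data. They share the limits of Eq.~\eqref{eq.fdt}: the dissipation must be local and the mode shape nearly unchanged, which excludes for instance the neighborhood of a mode crossing. The scanning formulas also need a small heating spot and a calibrated absorbed power, for which frequency shifts can be used~\cite{Pottier}. Within these limits, and at constant conductivity, Eq.~\eqref{eq.maxwell} tests the extended FDT with no adjustable parameter. It needs only the noise at two nearby thermostat temperatures and the damping in the neighboring states.

\appendix

\section{Stability for the fundamental modes}\label{app}

We show that $\eta=\int_0^1|k|\,\d x<1$ for both fundamental modes. Since $\hat w(0)=1$ and $q$ is even, Eq.~\eqref{eq.mellin} gives
\begin{equation}
\int_0^1k\,\d x=1-\frac{(q+1)!}{w^{(q)}(1)}.
\label{eq.intk}
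\end{equation}

In torsion, $w=1+\cos\pi x$. Then $w''(1)=\pi^2$ and $k=\pi x^3\sin\pi x\ge0$, so $\eta=1-6/\pi^2$.

In flexure, the deflection $\xi\ge0$ solves $\xi''''=\beta^4\xi$ with $\xi(0)=\xi'(0)=\xi''(1)=\xi'''(1)=0$. Here $\beta=1.8751\ldots$, so $12.36<\beta^4<12.37$. Let $\psi=\xi''$, with $\int\psi^2=1$. Multiplying the equation by $\xi$ and by $x\xi'$ and integrating gives the classical identities $\int\psi^2=\beta^4\int\xi^2$ and $\xi(1)^2=4\int\xi^2$. Hence $\psi''(1)=2\beta^2$ and $w^{(4)}(1)=6\psi''(1)^2=24\beta^4$.

From $\psi''=\beta^4\xi\ge0$ and the boundary conditions, we get in turn $\psi'\le0$, $\psi\ge0$ and $\psi'''=\beta^4\xi'\ge0$. In particular $\psi''\le2\beta^2$, so $\psi\le\beta^2(1-x)^2$ and $M_4\le\beta^4/630$. In
\begin{equation}
w^{(5)}=12\beta^4\psi\psi'+20\psi''\psi''',
\end{equation}
only the first term is negative. The negative part of $k$ is thus at most $-x^5\psi\psi'/2$, whose integral is $5M_4/4$. With Eq.~\eqref{eq.intk},
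\begin{equation}
\eta\le1-\frac5{\beta^4}+\frac52M_4\le1-\frac5{\beta^4}+\frac{\beta^4}{252}<0.65 .
\end{equation}

For $N=0$ and $g(\theta)=\theta$, Eq.~\eqref{eq.one} reads $E(u)/u=\int\varphi(uy)\,K(\d y)$. The signed measure $K$ is a unit mass at $y=1$ plus the density $\rho_u/u$. By Eq.~\eqref{eq.mellin}, its transform is
\begin{equation}
\frac{\hat w(s+1)}{\hat w(s)}=\left[1-\frac{q+1}{s+q+2}\right]\left[1+\frac{\hat k(s)-\hat k(s+1)}{1-\hat k(s)}\right].
\end{equation}
The first factor is the transform of a unit mass at $y=1$ minus the density $(q+1)y^{q+1}$, which has total variation $(2q+3)/(q+2)$. In the second factor, $\hat k(s)-\hat k(s+1)$ is the transform of $(1-y)k(y)$. This factor therefore corresponds to a total variation of at most $1+\eta/(1-\eta)$. The total variation of $K$ is at most
\begin{equation}
\frac{2q+3}{(q+2)(1-\eta)}.
\end{equation}
This equals $7\pi^2/24<2.9$ in torsion and is below $11/(6\times0.35)<5.3$ in flexure, which proves Eq.~\eqref{eq.stab}.

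\begin{thebibliography}{99}
\bibitem{Callen} H. B. Callen and T. A. Welton, Phys. Rev. \textbf{83}, 34 (1951).
\bibitem{Saulson} P. R. Saulson, Phys. Rev. D \textbf{42}, 2437 (1990).
\bibitem{Levin} Yu. Levin, Phys. Rev. D \textbf{57}, 659 (1998).
\bibitem{Falasco} G. Falasco, M. V. Gnann, D. Rings, and K. Kroy, Phys. Rev. E \textbf{90}, 032131 (2014).
\bibitem{Geitner} M. Geitner, F. Aguilar Sandoval, E. Bertin, and L. Bellon, Phys. Rev. E \textbf{95}, 032138 (2017); arXiv:1612.04134.
\bibitem{Komori} K. Komori \emph{et al.}, Phys. Rev. D \textbf{97}, 102001 (2018); arXiv:1803.00585.
\bibitem{Fontana2020} A. Fontana, R. Pedurand, and L. Bellon, J. Stat. Mech. (2020) 073206; arXiv:2002.04488.
\bibitem{Shaniv} R. Shaniv, C. Reetz, and C. A. Regal, \emph{Direct measurement of a spatially varying thermal bath using Brownian motion}, arXiv:2305.05616.
\bibitem{BellonVerlot} L. Bellon and P. Verlot, \emph{Temperature mediated back-action in micro- and nanomechanical resonators}, arXiv:2407.20063.
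\bibitem{Chardin} C. Chardin \emph{et al.}, \emph{Hyperspectral electromechanical imaging at the nanoscale: Dynamical backaction, dissipation and quantum fluctuations}, arXiv:2407.20740.
\bibitem{Bonhomme} V. Bonhomme and M. Evans, \emph{A source-based decomposition of thermal noise for mechanical system design}, arXiv:2611.31628.
\bibitem{FB} A. Fontana and L. Bellon, \emph{Linking fluctuation and dissipation in spatially extended out-of-equilibrium systems}, Phys. Rev. E \textbf{107}, 034118 (2023); arXiv:2208.08356.
\bibitem{Pottier} B. Pottier \emph{et al.}, J. Appl. Phys. \textbf{129}, 184503 (2021); arXiv:2012.00421.
\bibitem{Carslaw} H. S. Carslaw and J. C. Jaeger, \emph{Conduction of Heat in Solids}, 2nd ed. (Oxford University Press, 1959).
\bibitem{Vainikko} G. Vainikko, Numer. Funct. Anal. Optim. \textbf{30}, 1145 (2009); \textbf{33}, 680 (2012).
\end{thebibliography}

\end{document}
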